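# A Simple Almost Optimal Edit Distance Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** An alignment oracle for strings $S$ and $T$, of lengths $m$ and $n$, reports the optimal alignment score of any substring of $S$ against any substring of $T$. Let $N=mn$. Charalampopoulos, Gawrychowski, Mozes, and Weimann [ICALP 2021] showed that $N^{1+o(1)}$ time suffices to build such an oracle, either with $N^{1+o(1)}$ space and $\log^{2+o(1)}N$ query time, or with $N\log^{2+o(1)}N$ space and $N^{o(1)}$ query time.

We give a short, self-contained proof of both tradeoffs, for arbitrary alignment weights. We cut the alignment graph along antidiagonals only, and we use planarity once, to obtain the Monge inequality. The only data structures are arrays, static binary trees, and a heap. In particular, we need no multiple-source shortest paths algorithm, dynamic trees, or persistence.

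## 1 Introduction

The edit distance and the longest common subsequence (LCS) of two strings are both given by a shortest path in their *alignment graph*. For strings of lengths $m$ and $n$, this is a weighted grid of size $O(N)$, where $N=mn$. Dynamic programming finds the path in $O(N)$ time, and a polynomial improvement for edit distance would refute the strong exponential time hypothesis [2].

**Alignment oracles.** Shortest paths between other pairs of grid vertices align substrings. An *alignment oracle* preprocesses $S$ and $T$ so that it can report the optimal alignment score of any $S[i..j]$ and $T[a..b]$. Tiskin [13] handled restricted queries, such as all of $S$ against a substring of $T$. Sakai [12] handled general LCS queries in $O(m+n)$ time after $O(N)$ preprocessing. Charalampopoulos, Gawrychowski, Mozes, and Weimann then obtained the following theorem, which we reprove.

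**Theorem 1** ([6]). *For arbitrary alignment weights, each of the following alignment oracles can be built in $N^{1+o(1)}$ time:*

- *one that takes $N^{1+o(1)}$ space and answers queries in $\log^{2+o(1)}N$ time;*
- *one that takes $N\log^{2+o(1)}N$ space and answers queries in $N^{o(1)}$ time.*

**Planar distance oracles and Voronoi diagrams.** The proof in [6] follows the planar distance oracles of [5, 10], which build on Cabello's use of Voronoi diagrams [4]. A query follows the shortest path out of larger and larger pieces of the graph. At each step, a Voronoi diagram narrows down where the path leaves the piece. Long and Pettie [10] showed how to keep only a constant number of candidates per step.

In [6], the pieces are rectangles, and a Voronoi cell is represented by a shortest path to its last vertex. A query decides on which side of such paths the target lies. For this it uses persistent search trees and Klein's multiple-source shortest paths (MSSP) structure [9], extended with ancestor and preorder queries. The construction finds the last vertices by zooming into rectangles, partitioning their boundaries among the cells, and pruning the sites to "safe" subsequences. Mozes and Prigan [11] recently achieved almost linear construction time for all directed planar graphs, by a considerably more involved algorithm.

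**Our proof.** We keep the overall plan of [6]: jumps of growing length, few candidates per jump, a path to the last vertex of each cell, and a construction that queries the unfinished oracle. Three changes remove the machinery.

1. *Antidiagonals replace rectangles.* A vertex reaches only $O(h)$ vertices of the antidiagonal $h$ steps ahead. Hence a one-dimensional decomposition already gives diagrams with few sites.
2. *Comparing two numbers replaces the side test.* We fix one antidiagonal between the source and the target, and represent each cell by a single vertex on it, its *portal*. Comparing the routes through two portals is enough to guide a binary search (Lemma 7).
3. *A greedy rule replaces the zooming.* We repeatedly delete the site that is first squeezed out by its two neighbours (Lemma 11). The same procedure also builds a substitute for MSSP.

**Other related works.** The greedy rule is modelled on the circle events of Fortune's sweep [8]. A reduction of Voronoi diagram construction to the case of three sites is also used in [3, 11]. Our jumps are those of a Fenwick tree [7], in a larger base. The Monge property of alignment graphs is classical [1]. Artificial edges that make distances finite are a standard device, used also in [6, Section 5].

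## 2 Preliminaries

We assume that $1\le m\le n$ and that $N$ exceeds a suitable constant. Weights take constant space, and arithmetic on them takes constant time. All algorithms are deterministic.

The alignment graph has a vertex $(x,y)$ for all integers $0\le x\le m$ and $0\le y\le n$. The edges entering $(x,y)$ come from $(x-1,y)$, $(x,y-1)$, and $(x-1,y-1)$, whenever these exist. Their weights are the costs of deleting $S[x]$, inserting $T[y]$, and aligning $S[x]$ with $T[y]$, respectively. Diagonal edges may be absent.

The optimal cost of aligning $S[i..j]$ with $T[a..b]$ is the distance from $(i-1,a-1)$ to $(j,b)$. Scores to be maximized, as in LCS, are handled by negating them. Our oracle will report the distance between any two vertices, or $\infty$ if there is no path.

**Layers.** Subdivide each diagonal edge at its midpoint, giving its weight to one half and weight zero to the other. Call the resulting graph $G$. The vertex $(x,y)$, whose coordinates may now both be half-integers, has *layer* $x+y$ and *position* $y-x$. Both are integers.

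Draw the layers as horizontal lines from top to bottom, with the position as the horizontal coordinate. This is the usual plane drawing of the grid, turned by $45^\circ$. Within a layer, $v<v'$ means that $v$ is left of $v'$. We use the following properties.

- Every edge leads to the next layer and changes the position by at most one.
- The layers are $0,\dots,m+n$, and each has at most $2m+1$ vertices.
- Every vertex outside the last layer has an outgoing edge, and every vertex outside the first layer has an incoming edge.

All paths between two given vertices have the same, known, number of edges. So we may add a constant to all weights and assume that they are non-negative.

**Recursive decomposition.** A *slab* of *height* $\beta-\alpha$ is the subgraph induced by the layers $\alpha,\dots,\beta$. If its height is at least two, its *separator* is the layer $\gamma=\lfloor(\alpha+\beta)/2\rfloor$, and its *children* are the slabs on layers $\alpha,\dots,\gamma$ and $\gamma,\dots,\beta$. Starting from $G$, this defines a tree of depth $O(\log N)$. The heights of the slabs at any one depth sum to at most $m+n$.

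Consider a query from $u$ to $v$, where $v$ is not above $u$. We walk down the tree as long as some child contains both vertices. If we reach a slab of height one, the answer is $0$, $\infty$, or the weight of an edge. Otherwise, we reach a slab that contains all $u$-to-$v$ paths and whose separator lies between $u$ and $v$. It suffices to handle this case.

From now on, fix a slab $H$ of height $h\ge2$, and renumber its layers so that its separator $Z$ is layer $0$. A vertex is *upper* if its layer is at most $0$, and *lower* if its layer is at least $0$.

Join consecutive vertices of $Z$, in both directions, by edges of weight $B$, where $B$ exceeds the total weight of $G$. The drawing remains plane. Let $d(\cdot,\cdot)$ denote distances in this augmented slab. Then $d(u,v)$ is finite for every upper $u$ and lower $v$. If $d(u,v)<B$, it is the distance in $G$. Otherwise $G$ has no $u$-to-$v$ path.

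**Lemma 2** (Monge property). *Let $s<s'$ be upper vertices of one layer. Then $d(s,v)-d(s',v)$ is non-decreasing as $v$ moves right along any layer $\ell\ge0$.*

*Proof.* Let $v<v'$ be in layer $\ell$, and take shortest paths from $s$ to $v'$ and from $s'$ to $v$. Neither path ever goes up, so two points can traverse them while staying at equal heights. The first point starts left of the second and ends right of it, so they meet. As the drawing is plane, the paths share a vertex. Exchanging their suffixes at this vertex gives $d(s,v)+d(s',v')\le d(s,v')+d(s',v)$. ∎

**Exits.** Let $p\ge2$ and $t\ge1$ be integers with $p^t>m+n$, to be chosen later. Consider a vertex $u$ in layer $-j<0$. Let $j'$ be obtained from $j$ by setting its lowest non-zero base-$p$ digit to zero. The *window* of $u$ consists of the vertices of layer $-j'$ whose positions are within $j-j'$ of that of $u$. The *exits* of $u$ are the vertices of layer $-j'$ reachable from $u$ in $G$. They all lie in the window.

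**Lemma 3.** *Repeatedly moving from a vertex to one of its exits leads to $Z$ in at most $t$ steps. The windows of all vertices above $Z$ have total size $O(mhpt)$.*

*Proof.* Each step clears one of at most $t$ digits. Suppose that the lowest non-zero digit of $j$ is the coefficient of $p^i$. Then $j-j'<p^{i+1}$, so the windows of the vertices of layer $-j$ have total size $O(mp^{i+1})$. Since $p^i$ divides $j$, there are at most $h/p^i$ such layers. Now sum over $i=0,\dots,t-1$. ∎

**Voronoi diagrams.** Fix a vertex $u$ above $Z$. For an exit $s$ of $u$ and a lower vertex $v$, let $f_s(v)=d(u,s)+d(s,v)$. Every $u$-to-$v$ path enters layer $-j'$ at an exit, so

$$d(u,v)=\min_s f_s(v). \tag{1}$$

We say that $s$ *beats* $s'$ at $v$ if $f_s(v)<f_{s'}(v)$, or if these values are equal and $s<s'$. For each $v$, this is a total order on the exits. The exit that beats all others is the *owner* of $v$. In the language of [6], the vertices owned by $s$ form its Voronoi cell. We need only two facts about these cells.

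**Lemma 4.** *Let $s$ and $s'$ be distinct exits of $u$.*

*(a) If $s<s'$, then in each layer $\ell\ge0$, the exit $s$ beats $s'$ on a prefix of the layer, and $s'$ beats $s$ on the remaining suffix. Consequently, owners are non-decreasing along the layer.*

*(b) If $s$ beats $s'$ at $v$, then it does so at every lower vertex $w$ of every shortest $s$-to-$v$ path.*

*Proof.* Part (a) holds because $f_s-f_{s'}$ is non-decreasing along the layer, by Lemma 2. For (b), we have $f_s(v)=f_s(w)+d(w,v)$ and $f_{s'}(v)\le f_{s'}(w)+d(w,v)$. Hence $f_{s'}(w)-f_s(w)\ge f_{s'}(v)-f_s(v)$. ∎

An exit is *alive* in a layer if it owns a vertex there. By Lemma 4(b), the layers in which $s$ is alive form a range $0,\dots,\lambda(s)$. We call $\lambda(s)$ the *lifetime* of $s$, and set $\lambda(s)=-1$ if $s$ owns no vertex. All these notions depend on $u$, which will be clear from the context.

## 3 The Alignment Oracle

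We first describe what the oracle stores and how it answers queries. Section 4 shows how to build it.

For an exit $s$ with $\lambda(s)\ge0$, let $q_s$ be the leftmost vertex that $s$ owns in layer $\lambda(s)$. A *portal* of $s$ is any vertex $z_s\in Z$ on a shortest $s$-to-$q_s$ path.

For each slab $H$ of height at least two in the decomposition, and each vertex $u$ of $H$ above its separator $Z$, we store:

1. The exits $s$ that are alive in layer $0$, from left to right, each with $d(u,s)$ and the leftmost vertex of $Z$ that it owns.
2. The lifetime of every exit, and a portal of every exit $s$ with $\lambda(s)\ge0$.

The lifetimes are kept, in the order of the exits, in the leaves of a balanced binary tree whose inner nodes hold subtree maxima. Given an exit and a layer, this *lifetime tree* finds the nearest alive exit on either side in $O(\log N)$ time.

We also store item 1 for the *mirror image* of $H$, obtained by reversing all edges and negating the layer numbers. The properties of layers listed in Section 2 are invariant under this operation.

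**Lemma 5.** *The total size of the windows over all slabs, and hence the space of the oracle, is $O(Npt\log N)$.*

*Proof.* By Lemma 3, each of the $O(\log N)$ depths contributes $O(m(m+n)pt)=O(Npt)$. We store $O(1)$ words per exit. ∎

**Query.** Item 1 handles the queries that have an endpoint on the separator.

**Lemma 6.** *For an upper vertex $u$, a vertex $z\in Z$, and a lower vertex $v$, we can compute $d(u,z)$ and $d(z,v)$ in $O(t\log N)$ time.*

*Proof.* If $u\in Z$, then $d(u,z)$ is $B$ times the absolute difference of the ranks of $u$ and $z$ in $Z$. Otherwise, a binary search in item 1 finds the owner $s$ of $z$. By (1), $d(u,z)=d(u,s)+d(s,z)$. The first term is stored, and we compute the second recursively. By Lemma 3, there are at most $t$ steps. The mirror image gives $d(z,v)$ in the same way. ∎

For an upper $u$ and a lower $v$, it thus suffices to find a vertex of $Z$ on a shortest $u$-to-$v$ path. We would like to move from $u$ to the owner of $v$, but every evaluation of $f_s(v)$ would cost a recursive query. We therefore search using

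$$g_s(v)=d(u,z_s)+d(z_s,v),$$

which Lemma 6 evaluates directly. The next lemma shows that these values point in the right direction, even though they may exceed $f_s(v)$.

**Lemma 7.** *Let $s<s'$ be exits that are alive in the layer of $v$, and let $o$ be the owner of $v$. If $g_s(v)>g_{s'}(v)$, then $o\ge s$. Otherwise $o\le s'$.*

*Proof.* Take a shortest $s$-to-$q_s$ path through $z_s$, and let $\rho$ be its suffix starting at $z_s$. By Lemma 4(b), $s$ owns every vertex of $\rho$. In particular, $d(u,z_s)=d(u,s)+d(s,z_s)$. It follows that $g_s\ge f_s$ at all lower vertices, with equality on $\rho$. Since $s$ is alive in the layer of $v$, the path $\rho$ has a vertex $w$ in that layer. Define $w'$ in the same way for $s'$.

As $s$ owns $w$ and $s'$ owns $w'$, we have

$$g_s(w)=f_s(w)\le f_{s'}(w)\le g_{s'}(w),\qquad g_s(w')\ge f_s(w')>f_{s'}(w')=g_{s'}(w').$$

Each of the two exits owns its portal, so $z_s<z_{s'}$ by Lemma 4(a). By Lemma 2, the difference $g_s-g_{s'}$ is therefore non-decreasing along the layer of $v$. If it is positive at $v$, then $v>w$, and Lemma 4(a) gives $o\ge s$. Otherwise $v<w'$, and Lemma 4(a) gives $o\le s'$. ∎

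**Lemma 8.** *For an upper $u$ and a lower $v$, we can find $d(u,v)$ and a vertex of $Z$ on a shortest $u$-to-$v$ path in $O(3^t\,t\log^2N)$ time.*

*Proof.* For $u\notin Z$, we first find at most three *candidate* exits that include the owner $o$ of $v$. Number the exits $1,\dots,k$ from left to right, and call an exit alive if it is alive in the layer of $v$. For $0\le i\le k$, define:

- $L(i)$, the last alive exit among $1,\dots,i$, or $0$ if there is none;
- $R(i)$, the first alive exit among $i+1,\dots,k$, or $k+1$ if there is none.

Set $g_0(v)=g_{k+1}(v)=\infty$, and call $i$ a *descent* if $g_{L(i)}(v)>g_{R(i)}(v)$. If $i$ is a descent then $o\ge L(i)$, and otherwise $o\le R(i)$. This is Lemma 7 when both $L(i)$ and $R(i)$ are exits, and it is trivial when only one is. At least one of them is an exit, because $o$ is alive.

The index $0$ is a descent and $k$ is not. A binary search that keeps a descent at its left end and a non-descent at its right end finds an $i$ such that $i-1$ is a descent and $i$ is not. Then $L(i-1)\le o\le R(i)$. Since $o$ is alive, it is one of $L(i-1)$, $i$, and $R(i)$. The exits among these three are the candidates. The search has $O(\log N)$ steps, each taking $O(t\log N)$ time using the lifetime tree and Lemma 6.

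The query procedure is as follows.

> **Cross**$(u,v)$
> 1. If $u\in Z$, return $u$.
> 2. Find the candidates, and call **Cross**$(s,v)$ for each candidate $s$.
> 3. Among the returned vertices $z$, return one that minimizes $d(u,z)+d(z,v)$.

By induction, the call for $o$ returns a vertex of $Z$ on a shortest $o$-to-$v$ path. By (1), this vertex also lies on a shortest $u$-to-$v$ path. So the minimum in step 3 equals $d(u,v)$. By Lemma 3, there are $O(3^t)$ calls, and each spends $O(t\log^2N)$ time outside its recursive calls. ∎

Finding the slab takes $O(\log N)$ time, so Lemma 8 bounds the time of every query. We now choose the parameters.

**Proposition 9.** *Each pair of space and query bounds in Theorem 1 is attained by a choice of parameters for which both $p$ and $3^t$ are $N^{o(1)}$.*

*Proof.* We apply Lemmas 5 and 8. For the first pair, take $t=\lceil\log\log\log N\rceil$ and $p=\lceil(m+n+1)^{1/t}\rceil$. Then $p=N^{o(1)}$ and $3^t\,t=\log^{o(1)}N$.

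For the second pair, take $p=\lceil\log\log N\rceil$ and $t=\lceil\log_p(m+n+1)\rceil$. Then $t=o(\log N)$, so $3^t=N^{o(1)}$ and the space is $O(N\log^2N\log\log N)$. ∎

Both query procedures only move towards $Z$. This lets us use them during the construction.

**Observation 10.** *The computation of $d(s,z)$ in Lemma 6 reads only item 1, and only for $s$ and for vertices in layers strictly between $s$ and $Z$. A call **Cross**$(s,v)$ reads item 2 only for these same vertices.*

## 4 A Greedy Construction Algorithm

Both stored items are computed by the following procedure.

**Lemma 11.** *Let $u$ have $k$ exits, and let $X\ge0$ be a layer of $H$. Suppose that $f_s(v)$ can be evaluated in time $Q$ for every exit $s$ and every $v$ in layers $0,\dots,X$. Then in $O(kQ\log^2N)$ time we can compute, for every exit $s$, the number $\min(\lambda(s),X)$ and, unless it is $-1$, the leftmost vertex that $s$ owns in that layer.*

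*Proof.* Deleting the layers below $X$ changes no remaining value $f_s(v)$. So we may assume that $X$ is the last layer, and our task is to compute $\lambda(s)$ and $q_s$.

*The algorithm.* We maintain a left-to-right list $A$ of exits, which initially contains all of them. Say that $s\in A$ *survives* a layer if, at some vertex of that layer, it beats all of its (at most two) neighbours in $A$. By Lemma 4(b), the layers that $s$ survives form a range $0,\dots,\tau(s)$, where $\tau(s)=-1$ if there are none. An owner beats every other exit, so $\lambda(s)\le\tau(s)$.

While $A$ is non-empty, we pick an $s\in A$ with the smallest $\tau(s)$ and report $\tau(s)$ as its lifetime. We then delete $s$ from $A$ and recompute $\tau$ for its former neighbours.

*Running time.* By Lemma 4(a), $s$ beats its left neighbour on a suffix of a layer, and its right neighbour on a prefix. Two binary searches decide whether these overlap. An outer binary search over the layers therefore finds $\tau(s)$ in $O(Q\log^2N)$ time. We compute at most $3k$ such values, and keep the current ones in a heap.

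*Correctness.* Let $\mu=\min_{s\in A}\lambda(s)$. We maintain the invariant that every deleted exit has lifetime at most $\mu$. We claim that some $s\in A$ has $\tau(s)\le\mu$. Given the claim, the exit $s$ that we pick satisfies

$$\mu\le\lambda(s)\le\tau(s)\le\mu.$$

So the reported lifetime is correct. The invariant is preserved, because a deletion cannot decrease $\mu$.

Suppose that the claim fails. Then every $s\in A$ beats its neighbours at some vertex $w_s$ of layer $\mu+1$. Consider neighbours $r<r'$ in $A$. By Lemma 4(a), $r$ beats $r'$ at every vertex up to $w_r$, and $r'$ beats $r$ at every vertex from $w_{r'}$ on. In particular $w_r<w_{r'}$, so the vertices $w_s$ increase along $A$.

Now fix $s\in A$. At $w_s$, it follows that $r$ beats $r'$ whenever $s\le r$, and that $r'$ beats $r$ whenever $r'\le s$. By transitivity, $s$ beats all other members of $A$ at $w_s$. By the invariant, no deleted exit is alive in layer $\mu+1$. Hence $s$ owns $w_s$. Thus $\lambda(s)>\mu$ for every $s\in A$, which contradicts the definition of $\mu$.

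*Leftmost vertices.* Build the lifetime tree. For each $s$ with $\lambda(s)\ge0$, find the nearest exit $r<s$ that is alive in layer $\lambda(s)$. If there is none, then $q_s$ is the first vertex of the layer. Otherwise, the vertices owned by $s$ directly follow those owned by $r$. By Lemma 4(a), $q_s$ is then the first vertex at which $s$ beats $r$, and one binary search finds it. ∎

**Proof of Theorem 1.** Let $Q=O(3^t\,t\log^2N)$ be the query time. We process the slabs bottom-up in the decomposition. When we reach $H$, we can already answer queries within each of its children. We make three passes over the vertices $u$ above $Z$, each in the order of layers $-1,-2,\dots$

1. Query the upper child for the distance from $u$ to each vertex of its window. The finite answers give the exits $s$ and the values $d(u,s)$.
2. Compute item 1 for $u$ by Lemma 11 with $X=0$, evaluating $f_s$ by Lemma 6.
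3. Compute the lifetimes and the vertices $q_s$ by Lemma 11 with $X$ the last layer of $H$, evaluating $f_s$ by Lemma 8. For each $s$ with $\lambda(s)\ge0$, take **Cross**$(s,q_s)$ as the portal $z_s$. This gives item 2.

Before the third pass, we also run the first two passes on the mirror image, using the other child of $H$. Every exit of $u$ lies in a layer closer to $Z$ than that of $u$. By Observation 10, all queries therefore read only data that has already been computed.

We spend $O(Q\log^2N)$ time per window vertex. By Lemma 5, the total time is

$$O(Npt\log N\cdot Q\log^2N)=O(Np\,t^2\,3^t\log^5N).$$

This is $N^{1+o(1)}$ for both choices of parameters in Proposition 9. ∎

**Remark.** As in [6], an optimal alignment can be reported in additional time proportional to its length. Store item 1 a second time, with the at most three out-neighbours of $u$ in place of its exits. Equation (1) and Lemmas 4 and 11 apply unchanged. Once **Cross** has returned $z$, the procedure of Lemma 6 then traces shortest $u$-to-$z$ and $z$-to-$v$ paths in constant time per edge.
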